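\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}[subsection]{Remark}
\def\gl{\mathfrak{gl}}
\def\BF{\mathbb F}
\def\BA{\mathbb A}
\def\BP{\mathbb P}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CJ{\mathcal J}
\def\CO{\mathcal O}
\def\CS{\mathcal S}
\def\CV{\mathcal V}
\def\sM{\mathsf M}
\def\sR{\mathsf R}
\def\se{\mathsf e}
\def\sff{\mathsf f}
\def\sss{\mathsf s}
\def\End{\operatorname{End}}
\def\str{\operatorname{str}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{The matrix shuffle algebra and quantum toroidal $\gl_{n|m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $n,m$ with $n+m\geq 2$, we prove that the matrix shuffle algebra of type $\gl_{n|m}$ is generated in degree one. We then show that its double is isomorphic to the quantum toroidal algebra of $\gl_{n|m}$, as predicted by Garbali and Negu\c t.
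\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $n,m\geq0$ be integers with $N=n+m\geq2$, and let $\BF=\mathbb Q(q,c)$. The quantum toroidal algebra of $\gl_{n|m}$ (\cite{BM}) has a triangular decomposition:
\begin{equation}\label{tri1}
\CE\cong\CS^-\otimes\CE^0\otimes\CS^+
\end{equation}
whose outer factors are shuffle algebras of scalar-valued functions (Section \ref{sec:tor}). For $m=0$, Negu\c t (\cite{Tale}) found a second decomposition of the same algebra:
\begin{equation}\label{tri2}
\CE\cong\CA^{-,\mathrm{op}}\otimes U\otimes\CA^+
\end{equation}
Here $U$ is a quantum affine algebra, and $\CA^\pm$ are shuffle algebras of matrix-valued functions, built from its $R$--matrix (Section \ref{sec:shuf}). Garbali and Negu\c t (\cite{GN}) studied the matrix shuffle algebra of type $\gl_{n|m}$, computed commuting families in it, and predicted that it realizes quantum toroidal $\gl_{n|m}$. We prove this prediction in two steps.

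\begin{theorem}\label{thm1}
The algebras $\CA^\pm$ of type $\gl_{n|m}$ are generated by their elements of degree one.
\end{theorem}

In Section \ref{sec:double}, we glue $\CA^+$, $\CA^-$ and the quantum affine superalgebra $U$ into their double $\CD=\CA^{-,\mathrm{op}}\otimes U\otimes\CA^+$.

\begin{theorem}\label{thm2}
There is an isomorphism of superalgebras $\CE\cong\CD$. In particular, \eqref{tri2} holds for all $n,m$ with $n+m\geq 2$.
\end{theorem}

As in \cite{W}, we define $\CE$ as a double shuffle algebra. For $n\neq m$ and $N\geq4$, this agrees with the presentation by Serre relations, by a theorem of Negu\c t and Tsymbaliuk (see Remark \ref{rem:BM}). Our theorems include the case $n=m$, but we make no claim about Serre relations there.

\subsection{} Our method comes from Negu\c t's work on deformed $W$--algebras (\cite{W}). There, matrix currents are obtained as the functionals which take the residue of a shuffle element along a string $y,cy,c^2y,\dots$. Their relations come from the fact that the poles of a residue along two strings are controlled by residues along two other strings. We use this idea twice.

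First, we study collisions of strings at $q=1$. They imply Theorem \ref{thm1} near $q=1$, and a reflexivity argument then proves it everywhere. Second, we build the double from the current $W(w)$ dual to strings of length one. A corner entry of this current is the Drinfeld current of the affine node, which leads to Theorem \ref{thm2}.

For $m=0$, both theorems are due to \cite{Tale}, where they are proved by means of slope subalgebras and their PBW bases. We use neither. Our argument also shows that one residue condition implies all those imposed in \cite{Tale}. Our isomorphism matches $U$ with the vertical quantum affine subalgebra of $\CE$, while that of \cite{Tale} uses the horizontal one.

The filtration by strings is a form of the Gordon filtration (\cite{FHHSY}), and $\CD$ is a loop version of Majid's double bosonization (\cite{M}). Our formula for the affine node is suggested by the evaluation map of \cite{FJM} and its matrix form in \cite{W}.

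\section{The matrix shuffle algebra}\label{sec:shuf}

\subsection{} Let $V$ be a super vector space with basis $v_1,\dots,v_N$, of which the first $n$ vectors are even and the rest are odd. Tensor products, flips, commutators and opposite algebras always follow the Koszul sign rule. Let $\sM=\End V$, with matrix units $E_{ij}$, and let $P$ be the flip of $V\otimes V$. Put $q_i=q$ for $i\leq n$, $q_i=q^{-1}$ for $i>n$, and:
$$
\zeta_i(x)=\frac{q_i-xq_i^{-1}}{1-x},\qquad h(x)=\zeta_i(x)\zeta_i(x^{-1})=\frac{(1-q^2x)(1-q^{-2}x)}{(1-x)^2}
$$
The Perk--Schultz $R$--matrix (\cite{PS}) is:
\begin{equation}\label{R}
R(x)=\sum_{i,j}\zeta_i(x)^{\delta_{ij}}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i\neq j}\frac{x^{\delta_{i<j}}}{1-x}(E_{ii}\otimes E_{jj})P
\end{equation}
It equals $1$ at $q=1$, and its only pole is given by $(1-x)R(x)|_{x=1}=(q-q^{-1})P$. It satisfies the Yang--Baxter equation and unitarity:
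$$
R_{12}(x)R_{13}(xy)R_{23}(y)=R_{23}(y)R_{13}(xy)R_{12}(x),\qquad R_{12}(x)R_{21}(x^{-1})=h(x)
$$
Let $\kappa=q^{2(n-m)}$ and $D=\mathrm{diag}(q_1^2\cdots q_{i-1}^2q_i)_{1\leq i\leq N}$. Then $R$ commutes with $D\otimes D$, and we have the crossing symmetry:
\begin{equation}\label{cross}
\str\Big(A_1R_{21}(x^{-1})B_2\,D_1R_{12}(\kappa x)D_1^{-1}\Big)=\str A\cdot\str B\qquad\forall A,B\in\sM
\end{equation}
Thus the partial transpose of $R(x)$ is invertible, and the only pole of its inverse is $x=\kappa$. We write $\Gamma=q^{\mathbb Z}c^{\mathbb Z}$, and abbreviate $R_{ab}=R_{ab}(z_a/z_b)$.

\subsection{} Let $\CV_k=\End(V^{\otimes k})(z_1,\dots,z_k)$, acting on $V^{\otimes k}(z_1,\dots,z_k)$. Let $\BP_a$ exchange both the tensor factors and the variables with labels $a,a+1$. The operators $\sigma_a=R_{a,a+1}\BP_a$ satisfy the braid relations and $\sigma_a^2=h(z_a/z_{a+1})$. Hence:
$$
s_a(X)=\sigma_aX\sigma_a^{-1}
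$$
defines an action of $S_k$ on $\CV_k$, whose invariants we call \emph{symmetric}. For $X\in\CV_k$ and $Y\in\CV_l$, set:
$$
\Phi(X,Y)=\left[\prod_{a=k}^{1}\prod_{b=k+1}^{k+l}R_{ab}\right]X_{1\dots k}\left[\prod_{a=1}^{k}\prod_{b=k+l}^{k+1}R_{ba}\Big(\frac{z_b}{cz_a}\Big)\right]Y_{k+1\dots k+l}
$$
By the Yang--Baxter equation, $\Phi$ is associative and $S_k\times S_l$--equivariant. The \emph{shuffle product} of symmetric tensors is therefore associative:
\begin{equation}\label{prod}
X*Y=\sum_{\nu\in S_{k+l}/S_k\times S_l}\nu\big(\Phi(X,Y)\big)
\end{equation}

\begin{definition}\label{def:A}
Let $\CA_k$ be the space of symmetric $X\in\CV_k$ such that $X\prod_{a\neq b}(z_b-cz_a)$ is a Laurent polynomial, and:
\begin{equation}\label{wheel}
\underset{z_2=cz_1}{\operatorname{Res}}X=R_{12}(c^{-1})\,Y\,P_{12}
\end{equation}
for a rational function $Y$ which acts trivially on the second tensor factor. Put $\CA^+=\CA=\bigoplus_k\CA_k$. Define $\CA^-$ in the same way, with $c$ replaced by $c'=(c\kappa)^{-1}$.
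\end{definition}

Let $\CB=\bigoplus_k\CB_k$ be the algebra generated by $\CA_1=\sM[z^{\pm1}]$ under \eqref{prod}. Theorem \ref{thm1} asserts that $\CA=\CB$. This includes the fact that $\CA$ is closed under \eqref{prod}. Since $\BF=\mathbb Q(q,c')$, the case of $\CA^-$ needs no separate proof.

\begin{remark}
The product \eqref{prod} is that of \cite{Tale,GN}. In the notation of \cite{Tale,W} we have $c=\overline q^2$, and their negative algebra is ours multiplied on the right by $D_1\cdots D_k$. These papers impose a residue condition for every composition of $k$, and \eqref{wheel} is the one for $(2,1,\dots,1)$. Their shuffle algebra thus lies between $\CB$ and $\CA$, so all three coincide by Theorem \ref{thm1}.
\end{remark}

\subsection{}\label{sub:braid} Iterating $\Phi$ gives an $\BF(z_1,\dots,z_k)$--linear map $\Phi_k:\sM^{\otimes k}(z_1,\dots,z_k)\to\CV_k$. It is composed of multiplications by $R$--matrices and by their partial transposes. By unitarity and \eqref{cross}, it is invertible, and $\Phi_k^{\pm1}$ only have poles where some $z_a/z_b$ lies in $\Gamma$. Put:
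$$
\Upsilon=\sum_{\nu\in S_k}\nu\circ\Phi_k,\qquad\sss_a=\Phi_k^{-1}s_a\Phi_k
$$
Then $\Upsilon(I^1\otimes\dots\otimes I^k)=I^1*\dots*I^k$, and so $\CB_k=\Upsilon(\sM^{\otimes k}[z_1^{\pm1},\dots,z_k^{\pm1}])$.

By associativity, $\sss_a$ only involves the positions $a,a+1$. Explicitly, $(\sss_1G)(z_1,z_2)=\sR(z_2/z_1)G(z_2,z_1)$, where $\sR(z_1/z_2)(I\otimes J)=\sum J'\otimes I'$ is determined by:
\begin{equation}\label{refl}
I_1R_{21}\Big(\frac{z_2}{cz_1}\Big)J_2R_{12}=\sum R_{21}J'_2R_{12}\Big(\frac{z_1}{cz_2}\Big)I'_1
\end{equation}
The function $\sR(u)$ is regular at $0$ and $\infty$, its poles lie in $\Gamma$, and $\sR(u)\sR(u^{-1})=1$.

Let $\tau_a$ be the shift $z_a\mapsto cz_a$. For $I\in\sM[z^{\pm1}]$, consider the difference operator:
$$
I\la a\ra=\sigma_a\cdots\sigma_{k-1}I_k(z_k)\tau_k\sigma_{k-1}\cdots\sigma_a=R_{a,a+1}\cdots R_{ak}\,I_a(z_a)\tau_a\,R_{ka}\cdots R_{a+1,a}
$$
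We have:
\begin{equation}\label{word}
(I^1*\dots*I^k)\,\tau_1\cdots\tau_k=\sum_{\nu\in S_k}I^1\la\nu(1)\ra\cdots I^k\la\nu(k)\ra
\end{equation}
Indeed, the term $\nu=1$ corresponds to $\Phi_k$. Conjugation by $\sigma_a$ fixes $I\la b\ra$ for $b\neq a,a+1$, and sends $I\la a\ra\mapsto h\,I\la a+1\ra$ and $I\la a+1\ra\mapsto I\la a\ra h^{-1}$, where $h=h(z_a/z_{a+1})$. These two scalars cancel in each summand of \eqref{word}.

\begin{proposition}\label{prop:inside}
We have $\CB\subset\CA$.
\end{proposition}

\begin{proof}
Let $X=I^1*\dots*I^k$, and move all shifts to the right in a summand of \eqref{word}. Two labels $a,b$ occur together in exactly two $R$--matrices. If $\la a\ra$ precedes $\la b\ra$, their arguments are $(z_a/z_b)^{\pm1}$ and $z_b/(cz_a)$. So $X$ has at most simple poles along $z_a=z_b$ and $z_b=cz_a$.

Let $X'$ be the residue along $z_a=z_{a+1}$. The leading term of the identity $X\sigma_a=\sigma_aX$ along this divisor reads $X'P_{a,a+1}=-X'P_{a,a+1}$, so $X'=0$. Any other diagonal can be carried to an adjacent one by operators $s_b$ which are regular and invertible along it. Thus $X$ has no poles on the diagonals.

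The summands with a pole at $z_2=cz_1$ have the form $A\,I\la1\ra B\,J\la2\ra C$, where $A,B,C$ only involve labels $\geq3$. Since $I\la1\ra=\sigma_1I\la2\ra\sigma_1$, such a summand equals:
$$
R_{12}\,G\,R_{21}\,H,\qquad\text{where }G=\BP_1A\,I\la2\ra B\,\BP_1\text{ and }H=J\la2\ra C
$$
Here $G$ does not involve the label $2$, and $H$ does not involve the label $1$. The pole comes from the factor $R_{21}$, whose residue is a multiple of $P_{12}$. Moving $P_{12}$ to the right of $H$ yields an expression of the form \eqref{wheel}.
\end{proof}

\subsection{} We now specialize $q=1$. Let $\CA^{\mathrm{cl}}$ be the $\mathbb Q(c)$--vector space given by Definition \ref{def:A} with $R=1$. View $\End(V^{\otimes u})$ as $\bigotimes_{s=1}^uV_s\otimes V_s^*$, and let $\iota_{ts}\in V_t\otimes V_s^*$ be the canonical tensor. At $q=1$, condition \eqref{wheel} says that the residue is divisible by $\iota_{21}$.

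Given positive integers $\lambda=(\lambda_1,\dots,\lambda_u)$, call a function $Y(y_1,\dots,y_u)$ with values in $\End(V^{\otimes u})$ \emph{$\lambda$--admissible} if:
\begin{itemize}
\item its poles in the torus are simple and lie on the divisors $H_{st}=\{y_t=c^{\lambda_s}y_s\}$, $s\neq t$;
\item its residue along each $H_{st}$ is divisible by $\iota_{ts}$.
\end{itemize}
By symmetry, the elements of $\CA^{\mathrm{cl}}_k$ are $(1,\dots,1)$--admissible. The following is the classical counterpart of the collision formulas of \cite{W}.

\begin{claim}\label{claim:merge}
Let $Y$ be $\lambda$--admissible, with residue $\iota_{ts}\otimes Y'$ along $H_{st}$. Then $Y'$ is $\lambda'$--admissible, where $\lambda'$ has a single part $\lambda_s+\lambda_t$ in place of $\lambda_s$ and $\lambda_t$. This part carries the variable $y_s$ and the tensor factor $V_s\otimes V_t^*$.
\end{claim}

\begin{proof}
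The divisor $H_{ts}$ does not meet $H_{st}$. For $r\neq s,t$, the divisors $H_{rs},H_{rt},H_{sr},H_{tr}$ meet $H_{st}$ where $y_r/y_s$ equals $c$ raised to the powers:
$$
-\lambda_r<\lambda_s-\lambda_r<\lambda_s<\lambda_s+\lambda_t
$$
respectively. So the other polar divisors cut out distinct divisors in $H_{st}$, and $Y'$ has simple poles. The double residue of $Y$ along $H_{st}\cap H_{ab}$ is divisible by both $\iota_{ts}$ and $\iota_{ba}$. If $a\neq s$ and $b\neq t$, these tensors occupy disjoint factors, and we get the required divisibility for $Y'$.

It remains to exclude the poles coming from $H_{sr}$ and $H_{rt}$. In the first case, the double residue can be written as $\iota_{ts}\otimes A=\iota_{rs}\otimes B$. Evaluating $V_s^*$ on $v_i$ shows that $A$ is divisible by $v_i\in V_r$. This holds for all $i$, and $N\geq2$, so $A=0$. The second case is the same with $V$ and $V^*$ exchanged.
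\end{proof}

Let $X\in\CA_k^{\mathrm{cl}}$, and cut $1,\dots,k$ into consecutive blocks of sizes $\lambda_1,\dots,\lambda_u$. For all $a$ such that $a,a+1$ lie in the same block, multiply $X$ by $1-z_{a+1}/(cz_a)$ and set $z_{a+1}=cz_a$. No other polar divisor contains this locus, so the order of these operations does not matter. By Claim \ref{claim:merge}, the result is the product of the corresponding $\iota_{a+1,a}$ with a $\lambda$--admissible function:
$$
X^\lambda(y_1,\dots,y_u)
$$
where $y_s$ is the first variable of the $s$--th block. Up to constants, canonical tensors and relabeling, the residues of $X^\lambda$ are functions $X^{\lambda'}$, where $\lambda'$ has $u-1$ parts.

\subsection{} Let $\CO$ be the localization of $\mathbb Q(c)[q]$ at $q=1$. Let $\CA_\CO\subset\CA$ consist of those $X$ for which $X\prod(z_b-cz_a)$ has coefficients in $\CO$, and put $\CB_\CO=\CB\cap\CA_\CO$. Setting $q=1$ defines a map $\CA_\CO\to\CA^{\mathrm{cl}}$ with kernel $(q-1)\CA_\CO$.

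By \eqref{prod}, $\CB_\CO$ is a subalgebra. At $q=1$, its product becomes the sum of $X\otimes Y$ over all shuffles, which is supercommutative. Hence $[X,Y]/(q-q^{-1})\in\CB_\CO$ for all $X,Y\in\CB_\CO$.

\begin{proposition}\label{prop:classical}
The map $\CB_\CO\to\CA^{\mathrm{cl}}$ is surjective.
\end{proposition}

\begin{proof}
We first show that each $I(y)\in\sM[y^{\pm1}]$ with coefficients in $\mathbb Q(c)$ equals $\Theta^{(k)}$ for some $\Theta$ of degree $k$ in the image. Let $I^1,\dots,I^k$ be independent of $q$. In \eqref{word}, only the term $\nu=1$ has all the poles $z_{a+1}=cz_a$. Therefore the residue of $I^1*\dots*I^k$ along the string $z_a=c^{a-1}y$, normalized as above, is:
$$
(q-q^{-1})^{k-1}\Big[\big(I^1(y)I^2(cy)\cdots I^k(c^{k-1}y)\big)_1P_{12}P_{23}\cdots P_{k-1,k}+O(q-1)\Big]
$$
Let $\Theta$ be the value at $q=1$ of $(q-q^{-1})^{1-k}[I^1,[I^2,\dots,I^k]\dots]\in\CB_\CO$. Then:
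$$
\Theta^{(k)}\tau^k=[I^1\tau,[I^2\tau,\dots,I^k\tau]\dots]
$$
where $\tau y=cy\tau$. These commutators span $\sM[y^{\pm1}]\tau^k$. This follows by induction from:
$$
[y^a\tau,Jy^{d-a}\tau^{k-1}]=(c^{d-a}-c^{a(k-1)})Jy^d\tau^k
$$
since we may choose $a$ with $ak\neq d$.

Now suppose that $X\in\CA_k^{\mathrm{cl}}$ satisfies $X^\mu=0$ for all $\mu$ with fewer than $u$ parts. For $\lambda$ with $u$ parts, $X^\lambda$ has no poles. It is thus a Laurent polynomial, invariant under the permutations of equal parts of $\lambda$.

Take a product $\Theta_1\cdots\Theta_u$ of elements as above, of degrees $\lambda_1,\dots,\lambda_u$. None of its summands has a pole between variables of different factors. So its $\mu$--residue vanishes for all $\mu$ with at most $u$ parts, except for the rearrangements of $\lambda$. Its $\lambda$--residue is the symmetrization of $\Theta_1^{(\lambda_1)}\otimes\dots\otimes\Theta_u^{(\lambda_u)}$ over equal parts.

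By subtracting such products from $X$, we can therefore make $X^\lambda=0$ for all $\lambda$ with $u$ parts. Doing so for $u=1,\dots,k$ reduces $X=X^{(1,\dots,1)}$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The spaces $\CB_k\subset\CA_k$ are finitely generated modules over the ring $Z_k$ of symmetric Laurent polynomials. We show by induction on $k$ that $Q=\CA_k/\CB_k$ has empty support. We identify points of $\operatorname{Spec}Z_k$ with multisets $\xi$ of $k$ non-zero elements of $\overline\BF$, and extend scalars to $\overline\BF$ when we complete.

\emph{Step 1: the support of $Q$ contains no point of $\Gamma^k$.} By Proposition \ref{prop:classical}, we have $\CA_{\CO,k}=\CB_{\CO,k}+(q-1)\CA_{\CO,k}$. Nakayama's lemma gives an element:
$$
g\in1+(q-1)\CO[z_1^{\pm1},\dots,z_k^{\pm1}]^{S_k}
$$
which annihilates $Q$. Its value at any point of $\Gamma^k$ is congruent to $1$ modulo $q-1$.

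\emph{Step 2: the support has codimension at least two.} For $X\in\CA_k$, we have $k!\,X=\Upsilon(\Phi_k^{-1}X)$. The denominators of $\Phi_k^{-1}X$ are products of $z_a-\gamma z_b$ with $\gamma\in\Gamma$. So $Q$ is supported on a finite union of irreducible divisors $z_a=\gamma z_b$. Each of them meets $\Gamma^k$, so by Step 1 none of them lies in the support.

\emph{Step 3: each $\CA_k$ is reflexive.} It is a submodule of the free $Z_k$--module of tensors with denominator $\prod(z_b-cz_a)$. The quotient embeds into the direct sum of a torsion-free module (the failure of symmetry) and a vector space over the function field of $z_2=cz_1$ (the failure of \eqref{wheel}). Its associated primes thus have height at most one, as required.

\emph{Step 4.} Suppose that $\xi=\xi'\sqcup\xi''$, with parts of sizes $k',k''>0$, and that no ratio of an element of $\xi'$ to an element of $\xi''$ lies in $\Gamma$. We claim that $\xi$ is not in the support. Let $\widehat Z$ be the completion of $Z_k$ at $\xi$. It is also the completion of $Z_{k'}\otimes Z_{k''}$ at $(\xi',\xi'')$.

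We have $\widehat Z\otimes_{Z_k}\BF[z_1^{\pm1},\dots,z_k^{\pm1}]=\prod_\eta\widehat O_\eta$, the product of the completed local rings at the distinct orderings $\eta$ of $\xi$. Hence:
$$
\widehat\CB_k=\sum_\eta\Upsilon(\sM^{\otimes k}\otimes\widehat O_\eta)
$$
If $\eta_a/\eta_{a+1}\notin\Gamma$, then $\sss_a$ is regular and invertible at $\eta$. Since $\Upsilon\sss_a=\Upsilon$, the ordering $\eta$ then contributes the same summand as the one with $\eta_a,\eta_{a+1}$ exchanged. We may therefore restrict the sum to those $\eta$ which list $\xi'$ first. In other words, the shuffle product is a surjection:
$$
(\CB_{k'}\otimes\CB_{k''})^\wedge_{(\xi',\xi'')}\longrightarrow\widehat\CB_k
$$
By Galois descent, both sides have rank $N^{2k}$ over $\widehat Z$. The source is reflexive, by Step 3 and the induction hypothesis. So the map is an isomorphism and $\widehat\CB_k$ is reflexive. By Step 2, it agrees with the torsion-free module $\widehat\CA_k$ in codimension one. We conclude that $\widehat\CB_k=\widehat\CA_k$.

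By Step 4, all ratios of coordinates of a point in the support lie in $\Gamma$. As $Q$ is graded, we may rescale such a point into $\Gamma^k$, which contradicts Step 1.
\end{proof}

\section{The double}\label{sec:double}

\subsection{} Let $\rho(u)\in1+u^{-1}\BF[[u^{-1}]]$ be the unique solution of $\rho(u/c)=h(u)\rho(u)$. Set:
$$
R^+_{12}(u)=\rho(u)R_{12}(u),\qquad R^-_{12}(u)=R^+_{21}(u^{-1})^{-1}
$$
These are scalar multiples of the expansions of $R_{12}(u)$ at $\infty$ and at $0$, respectively.

\begin{definition}
The superalgebra $U$ is generated by central elements $C^{\pm1},K^{\pm1}$ and the coefficients of even series $L^\pm(x)\in\sM\otimes U[[x^{\mp1}]]$. We require $L^+(\infty)$ to be upper triangular and $L^-(0)$ to be lower triangular, with mutually inverse diagonals. Writing $C_+=1$ and $C_-=C$, we impose for all signs $\varepsilon,\eta$:
\begin{equation}\label{RLL}
R^\varepsilon_{12}\Big(\frac xy\Big)L_1^\varepsilon(x)L_2^\eta(y)=L_2^\eta(y)L_1^\varepsilon(x)R_{12}^\varepsilon\Big(\frac{C_\varepsilon x}{C_\eta y}\Big)
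\end{equation}
\end{definition}

This is the quantum affine superalgebra of $\gl_{n|m}$ in the form of \cite{RS}, with an extra central element $K$. The two relations with $\varepsilon\neq\eta$ are equivalent. The scalar $\rho$ is a normalization, chosen so that \eqref{Apm} holds.

Given an auxiliary copy $V_0$ of $V$, define $\BA_0(u)\in\End(V_0)\otimes\End(\sM)(u)$ by:
$$
\BA_0(u)J=R_{10}(u^{-1})\,J_1\,R_{01}(u/c)
$$
By unitarity and the equation for $\rho$, its expansions at $\infty$ and $0$ are:
\begin{equation}\label{Apm}
\BA_0(u)J=R_{01}^\pm(u)^{-1}J_1R^\pm_{01}(u/c)
\end{equation}
The Yang--Baxter equation gives the two identities:
\begin{gather}
R_{00'}(x/y)\BA_{0'}(y/z)\BA_0(x/z)=\BA_0(x/z)\BA_{0'}(y/z)R_{00'}(x/y)\label{AA}\\
\Phi\big(\BA_0(x/z_1)I,\BA_0(x/z_2)J\big)=R_{20}\Big(\frac{z_2}x\Big)R_{10}\Big(\frac{z_1}x\Big)\Phi(I,J)R_{01}\Big(\frac x{cz_1}\Big)R_{02}\Big(\frac x{cz_2}\Big)\label{APhi}
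\end{gather}
In \eqref{APhi}, the two $\End(V_0)$--components on the left are multiplied in the order written. The operation applied to $\Phi(I,J)$ on the right commutes with $s_1$, again by the Yang--Baxter equation. Hence the product of operators $\BA_0(x/z_a)$, acting on the factors of $\sM^{\otimes k}$ in order, commutes with all $\sss_a$.

\subsection{} Let $M^+=\sM[z^{\pm1}]$ and $M^-=\sM^*[w^{\pm1}]$, with tensor algebras $T^\pm$. We denote the generators of $T^+$ and $T^-$ by $\se(I)$ and $\sff(\phi)$, and use the same symbols for tensors of higher degree. Define the even current $W(w)\in\sM\otimes T^-[[w^{\pm1}]]$ by requiring that $\sff(\phi)$ be the constant term of $\la\phi(w),W(w)\ra$. For $I\in M^+$, put:
$$
\Lambda_I^\pm(w)=K^{\pm1}L^\pm(w)\,I(C_\pm w)\,L^\pm(cw)^{-1}
$$
Let $\widetilde\CD$ be generated by $T^-$, $U$, $T^+$, with $C$ and $K$ central, modulo:
\begin{align}
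\se(I)L_0^\pm(x)&=L_0^\pm(x)\,\se\big(\BA_0(C_\pm x/z)I\big)\label{a}\\
L_0^\pm(x)W(w)&=\big(\BA_0(x/w)W(w)\big)L_0^\pm(x)\label{b}\\
[\se(I),W(w)]&=\Lambda^+_I(w)-\Lambda_I^-(w)\label{c}
\end{align}
Rational functions next to $L^\pm(x)$ are always expanded in powers of $x^{\mp1}$.

\begin{proposition}\label{prop:free}
Multiplication is an isomorphism $T^-\otimes U\otimes T^+\cong\widetilde\CD$.
\end{proposition}

\begin{proof}
The relations move $\se(I)$ to the right and $W$ to the left, so we may apply the diamond lemma (\cite{B}). By \eqref{AA}, the rules \eqref{a} and \eqref{b} are compatible with \eqref{RLL}. They are compatible with the conditions on constant terms because $\BA_0(\infty)$ is upper triangular in $V_0$ and $\BA_0(0)$ is lower triangular, with mutually inverse diagonals.

The remaining overlap is $\se(I)L_0^\varepsilon(x)W(w)$. Its two reductions agree if, for both signs $\eta$:
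\begin{equation}\label{overlap}
\big(\BA_0(x/w)\Lambda_I^\eta(w)\big)L_0^\varepsilon(x)=L_0^\varepsilon(x)\Lambda^\eta_{\BA_0(C_\varepsilon x/z)I}(w)
\end{equation}
Put $u=C_\varepsilon x/(C_\eta w)$. Relation \eqref{RLL} can be written in the two forms:
\begin{align*}
L_1^\eta(cw)^{-1}R^\varepsilon_{01}(x/cw)L_0^\varepsilon(x)&=L_0^\varepsilon(x)R^\varepsilon_{01}(u/c)L_1^\eta(cw)^{-1}\\
R_{01}^\varepsilon(x/w)^{-1}L_1^\eta(w)L_0^\varepsilon(x)&=L_0^\varepsilon(x)L_1^\eta(w)R_{01}^\varepsilon(u)^{-1}
\end{align*}
Applying them in turn, and using \eqref{Apm} on both sides, gives \eqref{overlap}.
\end{proof}

\subsection{} Let $\CJ^+\subset T^+$ be the kernel of $\Upsilon$. Equivalently, it is the kernel of the symmetrizer for the $S_k$--action generated by the $\sss_a$. Let $\sss_a^*$ be the contragredient action on $(\sM^*)^{\otimes k}(w_1,\dots,w_k)$, and let $\CJ^-\subset T^-$ be the kernel of its symmetrizer.

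\begin{proposition}\label{prop:halves}
We have $T^+/\CJ^+\cong\CA^+$ and $T^-/\CJ^-\cong\CA^{-,\mathrm{op}}$.
\end{proposition}

\begin{proof}
The first statement is Theorem \ref{thm1}. Let $\Phi'$ be the map $\Phi$ for the parameter $c'$. For constant matrices $I',J'$, we have:
$$
s_1\big(\Phi'(J',I')\big)D_1D_2=(J'D)_2\,D_1R_{12}(\kappa cz_1/z_2)D_1^{-1}\,(I'D)_1\,R_{21}
$$
Unitarity and \eqref{cross} then give:
$$
\frac{\str\big(\Phi(I,J)\,s_1(\Phi'(J',I'))\,D_1D_2\big)}{h(z_1/z_2)}=\str(JJ'D)\,\str(II'D)
$$
The form $\str(XX'D_1D_2)/h(z_1/z_2)$ on $\CV_2$ is $s_1$--equivariant. So if we identify $\sM$ with $\sM^*$ via $I'\mapsto\str(\,\cdot\,I'D)$ and reverse the order of the tensor factors, the operators $\sss^*_a$ become those of Subsection \ref{sub:braid} for the parameter $c'$. Now apply Theorem \ref{thm1} to $c'$.
\end{proof}

\begin{proposition}\label{prop:ideal}
The subspace $\CJ^-\otimes U\otimes T^++T^-\otimes U\otimes\CJ^+$ is a two-sided ideal of $\widetilde\CD$.
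\end{proposition}

\begin{proof}
By \eqref{a}, \eqref{b} and the consequence of \eqref{APhi} noted above, we have $\CJ^+U\subset U\CJ^+$ and $U\CJ^-\subset\CJ^-U$. It remains to show that $[\CJ^+,M^-]\subset U\CJ^+$ and $[M^+,\CJ^-]\subset\CJ^-U$.

If we regard the first tensor factor as the auxiliary space, \eqref{refl} reads:
$$
I_1\big(\BA_1(cz_1/z_2)J\big)=\sum\big(\BA_1(z_1/z_2)J'\big)I'_1
$$
Use \eqref{a} to move $\se(J)$ past $L^\pm(cw)^{-1}$, apply this identity, and use \eqref{a} again to move past $L^\pm(w)$. For constant $I$, we obtain:
\begin{equation}\label{ex1}
\Lambda_I^\pm(w)\se(J)=\sum\se(J')\Lambda^\pm_{I'}(w),\qquad\sum J'\otimes I'=\sR(C_\pm w/z)(I\otimes J)
\end{equation}
The same three steps with \eqref{b} give the reflection equation of \cite{W}, in the form:
\begin{equation}\label{ex2}
\sR(w_1/w_2)\big(\Lambda_I^\pm(w_1)\otimes W(w_2)\big)=W(w_2)\otimes\Lambda_I^\pm(w_1)
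\end{equation}

For $G\in(M^+)^{\otimes k}$, put $\Sigma G=\sum_{a=1}^k\sss_1\cdots\sss_{a-1}G$. The denominators of this function are products of $z_1-\gamma z_b$. Write its expansions in powers of $z_1^{\mp1}$ as:
$$
\Sigma G=\sum_jI_j^\pm\otimes G_j^\pm,\qquad I_j^\pm\in M^+,\quad G_j^\pm\in(M^+)^{\otimes(k-1)}
$$
Compute $[\se(G),W(w)]$ by the Leibniz rule, and move each $\Lambda^\pm$ to the far left by the inverse of \eqref{ex1}. The result is:
\begin{equation}\label{der1}
[\se(G),W(w)]=\sum_j\Lambda^+_{I_j^+}(w)\se(G_j^+)-\sum_j\Lambda^-_{I_j^-}(w)\se(G_j^-)
\end{equation}
where each power of $w$ receives finitely many contributions. The symmetrizer of $S_k$ is $\Sigma$ followed by the symmetrizer in the positions $2,\dots,k$. The latter commutes with expansion in $z_1$. Therefore, for either sign:
\begin{equation}\label{crit}
G\in\CJ^+\quad\Longleftrightarrow\quad\sum_jI_j^\pm\otimes\Upsilon(G_j^\pm)=0
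\end{equation}
Together with \eqref{der1}, this proves $[\CJ^+,M^-]\subset U\CJ^+$.

For $\phi\in(M^-)^{\otimes k}$, put $\Sigma^*\phi=\sum_{a=1}^k\sss^*_{k-1}\cdots\sss_a^*\phi$. Moving each $\Lambda^\pm$ to the far right by \eqref{ex2} gives:
\begin{equation}\label{der2}
[\se(I),\sff(\phi)]=\sum_\pm\pm\operatorname{CT}\big\la\Sigma^*\phi,\ W(w_1)\otimes\dots\otimes W(w_{k-1})\otimes\Lambda_I^\pm(w_k)\big\ra
\end{equation}
Here $\operatorname{CT}$ is the constant term, and $\Sigma^*\phi$ is expanded in powers of $w_k^{\mp1}$. As in \eqref{crit}, we have $\phi\in\CJ^-$ if and only if all coefficients of either expansion lie in $\CJ^-\otimes\sM^*$. Hence $[M^+,\CJ^-]\subset\CJ^-U$.
\end{proof}

\begin{definition}
The double $\CD$ is the quotient of $\widetilde\CD$ by the ideal of Proposition \ref{prop:ideal}.
\end{definition}

By Propositions \ref{prop:free} and \ref{prop:halves}, we have $\CD=\CA^{-,\mathrm{op}}\otimes U\otimes\CA^+$. Let $\pi:\CD\to U$ be the projection with kernel $M^-\CD+\CD M^+$. It is a map of $U$--bimodules.

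\begin{proposition}\label{prop:nondeg}
No non-zero two-sided ideal of $\CD$ is contained in $\ker\pi$.
\end{proposition}

\begin{proof}
Let $x=\sum_\alpha u_\alpha\se(G_\alpha)$ be a non-zero element of $U\otimes\CA_k^+$, with $k\geq1$. Modulo $M^-\CD$, we have:
$$
xW(w)=\sum_\alpha u_\alpha[\se(G_\alpha),W(w)]
$$
We claim that this series is non-zero. Grade $U$ by the power of $K$. By \eqref{der1}, it suffices to treat the top component of $x$, and to show that the terms with $\Lambda^+$ do not vanish.

By \eqref{crit}, the Laurent series $\sum_{\alpha,j}u_\alpha\otimes I^+_{\alpha j}\otimes\Upsilon(G^+_{\alpha j})$ in $z_1^{-1}$ is non-zero. The leading coefficient of the terms with $\Lambda^+$ is obtained from its leading coefficient by the map:
$$
u\otimes I\mapsto uKL^+(\infty)IL^+(\infty)^{-1}
$$
In the basis of matrix units, this map is triangular with invertible diagonal entries. So it is injective, and the claim follows. By induction on $k$, there is $y\in\CA_k^-$ with $\pi(xy)\neq0$.

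The same argument applies to a non-zero $x\in\CA_k^-\otimes U$, using \eqref{der2} with $I$ running over $M^+$. It yields $g\in\CA_k^+$ with $\pi(gx)\neq0$.

Finally, write any $x\neq0$ as a sum of components $x_{ab}\in\CA_a^-\otimes U\otimes\CA_b^+$. Among the pairs with $x_{ab}\neq0$, choose one which is minimal in the product order. For degree reasons, $\pi(gxy)=\pi(gx_{ab}y)$ for all $g\in\CA_a^+$ and $y\in\CA_b^-$. By the two cases above, we can choose first $y$ and then $g$ to make this non-zero.
\end{proof}

\section{The quantum toroidal algebra}\label{sec:tor}

\subsection{} For $1\leq j,l\leq N$, let $\gamma_{jl}(u)$ be $\rho(u)$, $\rho(u)\zeta_j(u)$ or $\rho(u)h(u)$, according to whether $j<l$, $j=l$ or $j>l$. Let $\CE^0$ be generated by central elements $C^{\pm1},K^{\pm1}$ and the coefficients of even series $\psi_1^\pm(x),\dots,\psi_N^\pm(x)\in\CE^0[[x^{\mp1}]]$. Series with the same sign commute, $\psi_j^+(\infty)\psi_j^-(0)=1$, and:
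\begin{equation}\label{E0}
\gamma_{jl}\Big(\frac xy\Big)\psi_j^+(x)\psi_l^-(y)=\gamma_{jl}\Big(\frac x{Cy}\Big)\psi_l^-(y)\psi_j^+(x)
\end{equation}
For $0\leq i<N$ and $1\leq j\leq N$, put:
$$
\psi_0^\pm(x)=K^{\mp1}\psi_N^\pm(cx),\quad\varphi_i^\pm=\frac{\psi^\pm_{i+1}}{\psi_i^\pm},\quad\alpha_{ij}(u)=\zeta_j(u)^{\delta_{j,i}}\zeta_j(u^{-1})^{\delta_{j,i+1}}\zeta_j(u/c)^{\delta_{j,i+N}}
$$
Let $\widetilde\CE$ be generated by $\CE^0$ and the coefficients of currents $e_i(z),f_i(w)$ for $0\leq i<N$. These currents have the parity of $E_{i,i+1}$, with indices read modulo $N$. The elements $C$ and $K$ remain central, and we impose:
\begin{align}
e_i(z)\psi_j^\pm(x)&=\alpha_{ij}(C_\pm x/z)\,\psi_j^\pm(x)e_i(z)\label{E1}\\
\psi_j^\pm(x)f_i(w)&=\alpha_{ij}(x/w)\,f_i(w)\psi_j^\pm(x)\label{E2}\\
[e_i(z),f_{i'}(w)]&=\delta_{ii'}\Big(\delta\Big(\frac zw\Big)\varphi_i^+(w)-\delta\Big(\frac z{Cw}\Big)\varphi_i^-(w)\Big)\label{E3}
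\end{align}
where $\delta(u)=\sum_{r\in\mathbb Z}u^r$. Relation \eqref{E1} implies:
$$
\varphi_i^\pm(x)e_{i'}(z)=g_{ii'}(C_\pm x/z)e_{i'}(z)\varphi_i^\pm(x)
$$
for rational functions satisfying $g_{ii'}(u)g_{i'i}(u^{-1})=1$. So the flip multiplied by $g_{ii'}$ plays the role of $\sR$, for the super vector space spanned by the nodes $0,\dots,N-1$.

Let $\CS^+$ be the free algebra on the coefficients of the $e_i$, modulo the kernel of the resulting symmetrizer. Define $\CS^-$ from the $f_i$ and the contragredient action. These are the scalar shuffle algebras, generated by functions of one variable.

\begin{definition}
The quantum toroidal algebra $\CE$ is the quotient of $\widetilde\CE$ by these two kernels. The algebra $\CE_{\mathrm{fin}}$ is defined in the same way, with the node $0$ omitted.
\end{definition}

\begin{remark}\label{rem:BM}
Let $n\neq m$. After adjoining an $(n-m)$--th root of $c$ to $\BF$, we can rescale the variables of the currents so as to distribute $c$ over the edges of the Dynkin diagram. The relations among $\varphi_i^\pm,e_i,f_i$ then become those of \cite{BM}, up to conventions, and $\CE^0$ has one additional Cartan generator. For $N\geq4$, the two kernels are generated by the quadratic and Serre relations, by \cite[Theorem 3.3]{NT}. We will not use this fact.
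\end{remark}

\begin{proposition}\label{prop:E}
The decomposition \eqref{tri1} holds, and no non-zero two-sided ideal of $\CE$ lies in the kernel of the projection $\pi_\CE:\CE\to\CE^0$. The same statements hold for $\CE_{\mathrm{fin}}$ and for $\CE_{\mathrm{fin}}/(C-1)$.
\end{proposition}

\begin{proof}
The proofs of Propositions \ref{prop:free}, \ref{prop:ideal} and \ref{prop:nondeg} apply with $U$ replaced by $\CE^0$, $\sM$ by the span of the nodes, and $\Lambda^\pm$ by the $\varphi_i^\pm$. All matrices are now diagonal, up to the flip, so only two points need checking.

First, the analogue of \eqref{overlap} amounts to:
$$
\frac{\gamma_{ji}(u)}{\gamma_{j,i+1}(u)}=\alpha_{ij}(u),\qquad\frac{\gamma_{i+1,j}(u)}{\gamma_{ij}(u)}=\alpha_{ij}(u^{-1})
$$
where $\gamma_{j0}(u)=\gamma_{jN}(u/c)$ and $\gamma_{0j}(u)=\gamma_{Nj}(cu)$. These identities follow from $h(u)=\zeta_j(u)\zeta_j(u^{-1})$ and, for $i=0$, from $\rho(u/c)=h(u)\rho(u)$. Second, we replace the grading by the power of $K$ with the grading $\deg\psi_j^\pm=\pm j$, $\deg K=N$. Then every $\varphi_i^\pm$ has degree $\pm1$, as the argument requires.
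\end{proof}

\subsection{} Write the Gauss decomposition $L^\pm=\mathsf F^\pm\Psi^\pm\mathsf E^\pm$. Here $\mathsf F^\pm$ is lower unitriangular, $\mathsf E^\pm$ is upper unitriangular, and $\Psi^\pm=\mathrm{diag}(\psi_1^\pm,\dots,\psi_N^\pm)$. For $1\leq i<N$, put:
\begin{equation}\label{gauss}
e_i(z)=\mathsf E^+_{i,i+1}(z)-\mathsf E^-_{i,i+1}(z/C),\qquad f_i(w)=b_i\big(\mathsf F^+_{i+1,i}(w)-\mathsf F^-_{i+1,i}(w)\big)
\end{equation}
We use the following two known results.
\begin{itemize}
\item For suitable $b_i\in\BF^\times$, the series $\psi_j^\pm,e_i,f_i$, together with $C^{\pm1}$ and $K^{\pm1}$, generate $U$. They satisfy \eqref{E0}--\eqref{E3} for the nodes $1,\dots,N-1$, as well as Drinfeld's quadratic and Serre relations. This is the Ding--Frenkel computation (\cite{DF}), carried out for $\gl_{n|m}$ in \cite{Z}. The scalar normalization of $R$ cancels from all these relations except \eqref{E0}.
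\item For the nodes $1,\dots,N-1$, the quadratic and Serre relations generate the kernel of the map from the free algebra to the shuffle algebra (\cite{T}).
\end{itemize}
Together, they give a surjective homomorphism $\CE_{\mathrm{fin}}\to U$.

\begin{proposition}\label{prop:DF}
The map $\CE_{\mathrm{fin}}\to U$ is an isomorphism.
\end{proposition}

\begin{proof}
This is well known, but we include the argument. Both algebras are free over $\BF[C^{\pm1}]$. For $U$, this holds because it is the Drinfeld double of the algebras generated by $L^+$ and $L^-$. It therefore suffices to prove injectivity at $C=1$.

The evaluation map $L^+(x)\mapsto\ell^+-\ell^-x^{-1}$, $L^-(x)\mapsto\ell^--\ell^+x$ turns Verma modules of $U_q(\gl_{n|m})$ into $U$--modules, with any value of $K$. In a tensor product of such modules, the highest vector is killed by all the $e_i$, and $\CE^0$ acts on it by:
$$
\psi_j^\pm(x)\mapsto\prod_a\big(\lambda_{aj}^{\pm1}-\lambda_{aj}^{\mp1}x^{\mp1}\big)
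$$
with arbitrary $\lambda_{aj}\in\BF^\times$. Finitely many non-trivial power sums of the $\lambda_{aj}^{2}$, together with $\prod_a\lambda_{aj}$, are algebraically independent once there are enough factors. So these characters are Zariski dense in the spectrum of $\CE^0/(C-1)$.

Each of them vanishes on the projection to $\CE^0$ of any element of the kernel. That projection is therefore zero, and the kernel vanishes by Proposition \ref{prop:E}.
\end{proof}

\subsection{} It remains to locate the affine node in $\CD$. Put:
\begin{equation}\label{corner}
e_0(z)=\sum_{r\in\mathbb Z}\se(E_{1N}z^r)\,z^{-r},\qquad f_0(w)=\pm W_{1N}(w)
\end{equation}
The sign is the Koszul sign, chosen so that the $E_{1N}$--entry of $[e_0(z),W(w)]$ is $[e_0(z),f_0(w)]$.

\begin{proposition}\label{prop:hom}
Formulas \eqref{gauss} and \eqref{corner} define a homomorphism $\theta:\widetilde\CE\to\CD$.
\end{proposition}

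\begin{proof}
We must check the relations that involve the node $0$. By \eqref{R}, both $R_{10}(u^{-1})(E_{1N})_1$ and $(E_{1N})_1R_{01}(u/c)$ are upper triangular in $V_0$. Hence so is $\BA_0(u)E_{1N}$, and its $j$--th diagonal entry is:
$$
\zeta_1(u^{-1})^{\delta_{j1}}\zeta_N(u/c)^{\delta_{jN}}E_{1N}=\alpha_{0j}(u)E_{1N}
$$
So \eqref{a} gives $e_0(z)L^\pm(x)=L^\pm(x)\mathsf X$, where $\mathsf X$ is upper triangular with diagonal entries $\alpha_{0j}(C_\pm x/z)e_0(z)$. Dropping the signs $\pm$, this reads:
$$
\mathsf F^{-1}e_0(z)\mathsf F=\Psi\mathsf E\,\mathsf X\,\mathsf E^{-1}\Psi^{-1}
$$
The left side is lower triangular with diagonal $e_0(z)$, and the right side is upper triangular. Thus $e_0(z)$ supercommutes with the entries of $\mathsf F^\pm$, which gives $[e_0,f_i]=0$ for $i\neq0$. Comparing the diagonals gives \eqref{E1}.

Next, by \eqref{R}, the $E_{1N}$--entry of $\BA_0(x/w)W(w)$ is lower triangular in $V_0$. So \eqref{b} gives $L^\pm(x)f_0(w)=\mathsf YL^\pm(x)$, where $\mathsf Y$ is lower triangular with diagonal entries $\alpha_{0j}(x/w)f_0(w)$. Thus:
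$$
\mathsf Ef_0(w)\mathsf E^{-1}=\Psi^{-1}\mathsf F^{-1}\,\mathsf Y\,\mathsf F\Psi
$$
The same reasoning yields $[e_i,f_0]=0$ for $i\neq0$, as well as \eqref{E2}.

Finally, the Gauss decomposition shows that $L_{11}=\psi_1$ and $(L^{-1})_{NN}=\psi_N^{-1}$. The $E_{1N}$--entry of $\Lambda^\pm_{E_{1N}}(w)$ is therefore:
$$
K^{\pm1}\psi_1^\pm(w)\psi_N^\pm(cw)^{-1}=\varphi_0^\pm(w)
$$
So the $E_{1N}$--entry of \eqref{c} is precisely \eqref{E3} for $i=i'=0$.
\end{proof}

\begin{proposition}\label{prop:surj}
The homomorphism $\theta$ is surjective.
\end{proposition}

\begin{proof}
We first show that $\sM$ is irreducible under the matrix entries of $\BA_0(u)$. Define $\mathsf b:\sM\to\sM$ by the partial supertrace:
$$
\mathsf b(J)=\str_0\big(J_0R_{10}(c^{-1})P\big)
$$
It is the identity at $q=1$, so it is invertible. The residues of $\BA_0(u)J$ at $u=1$ and $u=c$ are non-zero multiples of $J_0R_{10}(c^{-1})P$ and $R_{10}(c^{-1})PJ_0$. Their matrix entries in $V_0$ span $\mathsf b(\sM J)$ and $\mathsf b(J\sM)$, respectively.

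An invariant subspace $\sM'$ therefore contains $\mathsf b(\sM\sM')$ and $\mathsf b(\sM'\sM)$. Comparing dimensions, we get $\sM\sM'=\sM'=\sM'\sM$. Since $\sM$ is a simple algebra, $\sM'$ is $0$ or $\sM$.

The image of $\theta$ contains $U$. By \eqref{a}, the set of $I\in M^+$ such that $\se(I)$ lies in the image is stable under the coefficients of $\BA_0(x/z)$. It contains $E_{1N}\BF[z^{\pm1}]$, so it is all of $M^+$. The dual module $\sM^*$ is also irreducible, so \eqref{b} shows in the same way that the image contains $\sff(M^-)$. These elements generate $\CD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\pi_U:U\cong\CE_{\mathrm{fin}}\to\CE^0$ be the projection provided by Propositions \ref{prop:E} and \ref{prop:DF}. Let $\widetilde\pi$ be the composition of $\widetilde\CE\to\CE$ with $\pi_\CE$. The map $\pi_U\pi\theta$ is the identity on $\CE^0$. It kills $f_i\widetilde\CE$ and $\widetilde\CE e_i$ for all $i$: this is due to $\pi$ for $i=0$, and to $\pi_U$ otherwise. Hence:
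\begin{equation}\label{HC}
\pi_U\,\pi\,\theta=\widetilde\pi
\end{equation}
Let $\mathcal I$ be the largest two-sided ideal of $\widetilde\CE$ contained in $\ker\widetilde\pi$. By Proposition \ref{prop:E}, we have $\CE=\widetilde\CE/\mathcal I$. By \eqref{HC}, we have $\ker\theta\subset\mathcal I$.

Conversely, $\theta(\mathcal I)$ is a two-sided ideal of $\CD$, because $\theta$ is surjective. Then $\pi\theta(\mathcal I)$ is a two-sided ideal of $U$, and it is killed by $\pi_U$ because of \eqref{HC}. It vanishes by Proposition \ref{prop:E}, and so $\theta(\mathcal I)=0$ by Proposition \ref{prop:nondeg}. Thus $\ker\theta=\mathcal I$, and $\theta$ induces an isomorphism $\CE\cong\CD$.
\end{proof}

\end{document}
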